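\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\efx}{\textsf{EFX}}
\newcommand{\ech}{\mathsf{H}}
\newcommand{\rainbow}{\mathsf{R}}

\title{Rainbow Path Degree and EFX Allocations:\\ A Short Proof by Filling in the Blanks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chashm Jahan, Seddighin, Seyed-Javadi and Sharifi proved that the rainbow path degree satisfies $\ech(\ell+1)\ge \ell^2/(20\ln \ell)$. They deduced that the rainbow cycle number $\rainbow(d)$ is $O(d\log d)$, and that $n$ agents have a $(1-\epsilon)$-$\efx$ allocation with $O_\epsilon(\sqrt{n\log n})$ discarded goods. We prove their theorem, with a better constant, from one observation: every partial transversal of the vertices that reach a given vertex is a full transversal minus the in-neighbors of one of its members. The proof uses no induction, orderings, factorials or probability.

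A separate and longer argument gives $\ech(\ell)\ge\binom{\ell}{2}$ and $\rainbow(d)\le 2d-2$ for $d\ge2$. This improves the constants in Sivashankar's recent bounds $\ech(\ell)\ge(1/e-o(1))\ell^2$ and $\rainbow(d)<ed$.
\end{abstract}

\section{Introduction}

Suppose that indivisible goods are to be divided among $n$ agents with nonnegative additive valuations. Envy cannot always be avoided, so one asks for a weaker guarantee and allows a few goods to be discarded.

\begin{definition}
An allocation is $\alpha$-$\efx$ if each agent values her own bundle at least $\alpha$ times as much as any other bundle from which any one good has been removed.
\end{definition}

Chaudhury, Garg, Mehlhorn, Mehta and Misra \cite{CGMMM} bounded the number of discarded goods in terms of an extremal problem. A path or cycle in a multipartite digraph is \emph{rainbow} if its vertices lie in distinct parts.

\begin{problem}[Rainbow Cycle]
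A multipartite digraph has nonempty parts of size at most $d$, each vertex has an in-neighbor in every part but its own, and no cycle is rainbow. Determine the largest possible number of parts, $\rainbow(d)$.
\end{problem}

\begin{theorem}[Proved in \cite{CGMMM}; see {\cite[Proposition 2]{Siv}} for this form]\label{thm:reduction}
For every integer $d\ge1$ and every $\epsilon\in(0,1/2]$, there is a $(1-\epsilon)$-$\efx$ allocation that discards at most $2n/(\epsilon d)+\rainbow(d)$ goods.
\end{theorem}

The bounds $d\le\rainbow(d)\le d^4+d$ appear in \cite{CGMMM}, and Berendsohn, Boyadzhiyska and Kozma \cite{BBK} lowered the upper bound to $d^{2+o(1)}$. Two independent papers then reached $O(d\log d)$. Akrami \textit{et al.} \cite{AACGMM} used a random transversal. Chashm Jahan \textit{et al.} \cite{JSSS} introduced the rainbow path degree $\ech(\ell)$, defined in Section~\ref{sec:prelim}, and derived the bound from their main theorem:
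\begin{equation}\label{eq:target}
\ech(\ell+1)\ge\frac{\ell^2}{20\ln\ell}\qquad\text{for every }\ell\ge3.
\end{equation}
In 2026, Sivashankar \cite{Siv} removed the logarithms by a short counting argument, proving $\ech(\ell+1)\ge\ell\,(\ell!)^{1/\ell}$ and $\rainbow(d)<ed$. His is the simplest earlier proof of \eqref{eq:target} that we know.

Our purpose is to prove \eqref{eq:target} more simply. The whole proof is in Section~\ref{sec:main}, and Section~\ref{sec:results} compares it with the earlier ones. The only result we use without proof is Theorem~\ref{thm:reduction}, which is needed just for the application to $\efx$.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{JSSS}. Paths and cycles are directed, and cycles of length two are allowed. Let $\Phi_{\ell,d}$ be the family of $\ell$-partite digraphs with parts $V_1,\dots,V_\ell$ in which
\begin{itemize}
\item $1\le|V_i|\le d$ for all $i$,
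\item each vertex has exactly one in-neighbor in each part other than its own, and
\item there is no rainbow cycle.
\end{itemize}
Deleting surplus edges creates no cycle, so $\rainbow(d)$ is the largest $\ell$ with $\Phi_{\ell,d}\neq\emptyset$. Write $\Phi_{\ell,*}=\bigcup_d\Phi_{\ell,d}$, and let $N^-(x)$ be the set of in-neighbors of $x$.

For a vertex $v$ of $G$, let $f_G(v)$ count the vertices $u\ne v$ with a rainbow path to $v$. All of them lie outside the part of $v$. The \emph{rainbow path degree} is
\[
\ech(\ell)=\min\{f_G(v): G\in\Phi_{\ell,*},\ v\in G\}.
\]

We need two standard inequalities. By convexity, $2^t\le1+t$ for $0\le t\le1$, with the reverse inequality for $t\ge1$. By Cauchy--Schwarz, $\sum_{i=1}^\ell 1/c_i\ge\ell^2/\sum_{i=1}^\ell c_i$ for positive $c_1,\dots,c_\ell$.

\section{Our Results and Techniques}\label{sec:results}

We prove that $\ech(\ell+1)\ge\ell^2/\log_2(\ell+1)$, which implies \eqref{eq:target}. Fix a vertex $v$ and consider the vertices with a rainbow path to it. Choose at most one of them from each part, leaving some parts blank. Walk backwards from $v$ through the chosen vertices until the walk is stuck at some vertex $x$, and fill every blank with an in-neighbor of $x$. Deleting the in-neighbors of $x$ undoes the filling. Hence there are at most $\ell+1$ times as many partial choices as full ones, and this forces the parts to be large on average.

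\paragraph{Comparison with earlier proofs.}
The proof in \cite{JSSS} is an induction on the number of parts. It contains a second induction on path length and ends with Stirling's formula.

Akrami \textit{et al.} \cite{AACGMM} observe that every transversal has a source, that is, a vertex with no in-neighbor in the transversal, and they apply a union bound. We take the use of a source from them. Their proof of $\rainbow(d)\in O(d\log d)$ is about as short as ours, but it does not give \eqref{eq:target}: the set of vertices with a rainbow path to $v$ need not be closed under taking in-neighbors. Blanks avoid this obstacle, since we only need in-neighbors in parts that the walk has not visited.

Sivashankar \cite[Theorem 5]{Siv} builds a path for each of the $\ell!$ orderings of the parts. He shows that two such paths cannot have the same vertex set, by finding two vertices in opposite orders and extracting a cycle from two subpaths. He then applies the AM--GM inequality and an estimate for $\ell!$. From him we take the plan of counting against the transversals of the reachable vertices and finishing with a mean inequality. Our count needs no orderings, no comparison of two paths and no factorial estimate. Its injectivity is the identity $T=F\setminus N^-(x)$, and the absence of rainbow cycles is used only to say that one walk stops. In exchange, our count keeps the logarithm of \eqref{eq:target}, which his removes.

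\paragraph{A stronger bound.}
In Section~\ref{sec:strong} we remove the logarithm by a different method and obtain $\ech(\ell)\ge\binom\ell2$ and $\rainbow(d)\le2d-2$. That argument is longer than Sivashankar's, and we include it for its constants. Nothing in Section~\ref{sec:main} depends on it.

\section{Upper Bound on the Rainbow Cycle Number}\label{sec:main}

We first prove the lower bound on $\ech$, and then record its consequences for $\rainbow(d)$ and $\efx$.

\begin{theorem}\label{thm:main}
For every $\ell\ge1$, we have $\ech(\ell+1)\ge\ell^2/\log_2(\ell+1)$.
\end{theorem}

\begin{proof}
Let $G\in\Phi_{\ell+1,*}$ and, say, $v\in V_{\ell+1}$. For $i\le\ell$, let $C_i$ be the set of vertices of $V_i$ with a rainbow path to $v$, and let $c_i=|C_i|\ge1$. A \emph{selection} consists of $v$ and at most one vertex from each $C_i$. It is \emph{full} if it meets every $C_i$.

Given a selection $T$, walk backwards from $v$ along edges inside $T$ for as long as possible. A cycle in $T$ would be rainbow, so the walk is a path and stops at a vertex $x$ with no in-neighbor in $T$. For each part $V_i$ that $T$ misses, add the in-neighbor of $x$ in $V_i$. This vertex extends the rainbow path from $x$ to $v$, so it lies in $C_i$. We obtain a full selection $F$ with
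\[
x\in F\qquad\text{and}\qquad T=F\setminus N^-(x).
\]
Thus the pair $(F,x)$ determines $T$, and so $\prod_i(c_i+1)\le(\ell+1)\prod_i c_i$. Since $\sum_i c_i=f_G(v)$, it follows that
\[
\ell+1\ \ge\ \prod_{i=1}^\ell\Bigl(1+\frac1{c_i}\Bigr)\ \ge\ 2^{\sum_i 1/c_i}\ \ge\ 2^{\ell^2/f_G(v)}.\qedhere
\]
\end{proof}

For $\ell\ge3$ we have $\log_2(\ell+1)\le2\log_2\ell<3\ln\ell$. Hence \eqref{eq:target} holds, even with $3$ in place of $20$.

\begin{corollary}[of Theorem \ref{thm:main}]\label{cor:R}
We have $\rainbow(d)\le1+d\log_2(4d^2+1)$, and so $\rainbow(d)\in O(d\log d)$.
\end{corollary}

\begin{proof}
If $G\in\Phi_{\ell+1,d}$ with $\ell\ge1$, then $f_G(v)\le\ell d$ for every $v$. Theorem~\ref{thm:main} gives $\ell\le d\log_2(\ell+1)$. As $\ell+1\le(1+\sqrt\ell)^2\le4^{\sqrt\ell}$, this implies $\ell\le4d^2$, and therefore $\ell\le d\log_2(4d^2+1)$.
\end{proof}

\begin{corollary}
For every $\epsilon\in(0,1/2]$ and $n\ge2$, some $(1-\epsilon)$-$\efx$ allocation discards only $O_\epsilon(\sqrt{n\log n})$ goods.
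\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:reduction} and Corollary~\ref{cor:R} with $d=\lceil\sqrt{n/\ln n}\,\rceil$.
\end{proof}

\section{Removing the Logarithm}\label{sec:strong}

This section proves the following bounds.

\begin{theorem}\label{thm:strong}
We have $\ech(\ell)\ge\binom\ell2$ for every $\ell\ge2$, and $\rainbow(d)\le2d-2$ for every $d\ge2$.
\end{theorem}

The idea is to remove many neighbors of one vertex and reroute the edges that led to them. It is adapted from Chv\'atal and Szemer\'edi's work on short directed cycles \cite{CS}, and a related compression step appears in \cite{BBK}. Rerouting creates vertices that belong to no single part, so we work in a larger class of graphs and give these vertices extra weight. Call a walk in an edge-colored digraph \emph{colorful} if its edges have distinct colors.

\begin{definition}
A \emph{$k$-system} is a finite directed multigraph with edge colors in $\{1,\dots,k\}$, a partition of its vertices into sets $S,U_1,\dots,U_k$ (the $U_j$ may be empty), and a root $r\in S$, such that:
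\begin{enumerate}
\item[(i)] every edge of color $j$ ends in $S\cup U_j$;
\item[(ii)] no closed walk of positive length is colorful;
\item[(iii)] if a colorful walk from $r$, possibly of length zero, ends at $x$ and avoids color $j$, then an edge of color $j$ leaves $x$.
\end{enumerate}
The \emph{weight} of a $k$-system $D$ is $w(D)=(k+1)|S|+2\sum_j|U_j|$.
\end{definition}

\begin{lemma}\label{lem:system}
Every $k$-system $D$ satisfies $w(D)\ge(k+1)^2$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ holds because $r\in S$. For $k\ge1$, number the colors so that $U_k$ is a smallest $U_j$, and put $m=2|U_k|+|S|-1$. If $m>k$, then
\[
w(D)\ge k(2|U_k|+|S|)+|S|\ge k(k+2)+1,
\]
as required. So assume $m\le k$. Give weight $k$ to each vertex of $S$ and weight $2$ to each vertex of $U_1\cup\dots\cup U_{k-1}$, as in a $(k-1)$-system. If $W$ is the total of these weights, then $w(D)=W+m+1$.

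\emph{Choosing a vertex.} Let $X$ be the set of ends of colorful walks from $r$ that avoid color $k$. By (i), $X$ misses $U_k$. With the edges of colors $1,\dots,k-1$, it induces a $(k-1)$-system, so $X$ has weight at least $k^2$.

By (iii), we can fix an edge of color $k$ leaving each $x\in X$. By (i) and (ii), its head $g(x)$ lies in $(S\setminus\{r\})\cup U_k$ and differs from $x$. Counting each vertex of $U_k$ twice, there are $m$ possible heads, so $m\ge1$. By averaging, there is a head $y$ such that $B=g^{-1}(y)$ has weight at least
\begin{equation}\label{eq:B}
\frac{k^2}{m}\quad\text{if }y\in S,\qquad\qquad \frac{2k^2}{m}\ge\frac{k^2}{m}+k\quad\text{if }y\in U_k.
\end{equation}

\emph{Contracting.} Form $D'$ from $D$ as follows. Delete all edges of color $k$, and redirect to $y$ every remaining edge that ends in $B$. Then delete the vertices of $B$ and of $U_k\setminus\{y\}$, and place $y$ in $S$. The root of $D'$ is $y$ if $r\in B$, and $r$ otherwise. We check that $D'$ is a $(k-1)$-system. Property (i) is immediate.

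If (ii) failed, $D'$ would have a colorful cycle, possibly a loop. The cycle enters $y$ at most once, so it has at most one redirected edge, originally $x\to b$ with $b\in B$. Replace that edge, if there is one, by $x\to b\to y$, whose second edge has color $k$. This gives a colorful closed walk in $D$, a contradiction.

For (iii), take a colorful walk from the root of $D'$. By (ii) it is a path, so it enters $y$ at most once, and not at all if it starts at $y$. Make the same replacement or, if $r\in B$, prepend the edge $r\to y$ of color $k$. We get a colorful walk from $r$ in $D$ with the same end and the same colors below $k$. In $D$, this end has an outgoing edge of every unused color $j<k$, and these edges survive in $D'$, possibly redirected.

\emph{Counting.} The contraction removes the weight of $B$, and adds weight $k$ only when $y\in U_k$. By induction and \eqref{eq:B}, we get $k^2\le w(D')\le W-k^2/m$. Therefore
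\[
w(D)=W+m+1\ge k^2+\frac{k^2}{m}+m+1\ge k^2+2k+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $G\in\Phi_{\ell,*}$ with $\ell\ge2$ and, say, $v\in V_\ell$. Put $S=\{v\}$ and $r=v$. For $j<\ell$, let $U_j$ be the set of vertices of $V_j$ with a rainbow path to $v$. No out-neighbor of $v$ lies in any $U_j$, since it would close a rainbow cycle.

Take the subgraph induced on $S\cup\bigcup_jU_j$, reverse its edges, and give color $j$ to the edges that now end in $U_j$. Property (i) is clear, and (ii) holds because $G$ has no rainbow cycle. A colorful walk from $v$ to $x$ is the reverse of a rainbow path from $x$ to $v$. If it avoids color $j$, then the in-neighbor of $x$ in $V_j$ extends that path and so lies in $U_j$. This proves (iii), so we have an $(\ell-1)$-system. Lemma~\ref{lem:system} gives $\ell+2f_G(v)\ge\ell^2$, that is, $f_G(v)\ge\binom\ell2$.

Now let $G\in\Phi_{\ell,d}$ with $\ell\ge2$. All in-degrees equal $\ell-1$, so some vertex $v$ has at least $\ell-1$ out-neighbors. They lie outside the part of $v$ and are not counted by $f_G(v)$. Hence $\binom\ell2\le f_G(v)\le(\ell-1)(d-1)$, which gives $\ell\le2d-2$.
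\end{proof}

The bound $2d-2$ was previously known when the edges from each part to each other part form a permutation \cite{AACGMM,BBK}. In that case \cite{JSSS} improves it to $2d-4$ for $d\ge4$. Chashm Jahan \textit{et al.} also conjecture that $\ech(\ell)=\lfloor\ell^2/2\rfloor-1$. Our lower bound is $\lfloor\ell/2\rfloor-1$ below that value, so it has the conjectured leading term but does not settle the conjecture.

\begin{thebibliography}{9}

\bibitem{AACGMM}
H.~Akrami, N.~Alon, B.~R. Chaudhury, J.~Garg, K.~Mehlhorn, and R.~Mehta.
EFX: A simpler approach and an (almost) optimal guarantee via rainbow cycle number.
\emph{Operations Research}, 2025. Preprint: \emph{EFX allocations: Simplifications and improvements}, arXiv:2205.07638.

\bibitem{BBK}
B.~A. Berendsohn, S.~Boyadzhiyska, and L.~Kozma.
Fixed-point cycles and EFX allocations.
arXiv:2201.08753, 2022.

\bibitem{JSSS}
S.~Chashm Jahan, M.~Seddighin, S.-M. Seyed-Javadi, and M.~Sharifi.
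Rainbow cycle number and EFX allocations: (Almost) closing the gap.
In \emph{Proceedings of IJCAI}, pages 2572--2580, 2023. arXiv:2212.09482.

\bibitem{CGMMM}
B.~R. Chaudhury, J.~Garg, K.~Mehlhorn, R.~Mehta, and P.~Misra.
Improving EFX guarantees through rainbow cycle number.
In \emph{Proceedings of EC}, pages 310--311, 2021. arXiv:2103.01628.

\bibitem{CS}
V.~Chv\'atal and E.~Szemer\'edi.
Short cycles in directed graphs.
\emph{Journal of Combinatorial Theory, Series B}, 35:323--327, 1983.

\bibitem{Siv}
V.~Sivashankar.
A linear bound on the rainbow cycle number and approximate EFX.
arXiv:2607.27455, 2026.

\end{thebibliography}

\end{document}
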